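\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the pinching estimate for positive isotropic curvature in dimension at least nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Brendle ($n\geq12$) and Chen ($n\geq9$), a compact $n$-manifold with positive isotropic curvature and without nontrivial incompressible $(n-1)$-dimensional space forms is a connected sum of standard quotients of $S^n$ and $S^{n-1}\times\mathbb R$. The theorem rests on a pinching estimate for the Ricci flow. We give a simpler proof of this estimate, which is the same for all $n\geq9$. It uses only linear inequalities on the curvature and needs no numerical verification.
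\end{abstract}

\section{Introduction}

\subsection{Isotropic curvature}

Let $g$ be the complex bilinear extension of the inner product of $\mathbb R^n$. Vectors in $\mathbb C^n$ are called orthonormal if they are so for the Hermitian product $g(z,\bar w)$. If $R$ is a symmetric bilinear form on $\Lambda^2\mathbb R^n$, for instance an algebraic curvature tensor, we write
\[
R[z,w]=R(z,w,\bar z,\bar w),\qquad z,w\in\mathbb C^n .
\]
We use three cones of algebraic curvature tensors.
\begin{enumerate}
\item $R\in C_{PIC}$ if $R[z,w]\geq0$ whenever $g(z,z)=g(z,w)=g(w,w)=0$. Such a pair $z,w$ is called \emph{isotropic}.
\item $R\in C_{PIC1}$ if $R[z,w]\geq0$ whenever $g(z,z)=g(z,w)=0$.
\item $R\in C_{PIC2}$ if $R[z,w]\geq0$ for all $z,w$.
\end{enumerate}
Every $z\wedge w$ is a multiple of $(e_1+i\mu e_2)\wedge(e_3+i\lambda e_4)$ for a real orthonormal four-frame and some $\lambda,\mu\in[0,1]$. On this two-form $R$ takes the value
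\begin{equation}\label{eq:frame}
R_{\lambda,\mu}=R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}-2\lambda\mu R_{1234}.
\end{equation}
The three cones correspond to $\lambda=\mu=1$, to $\mu=1$ (equivalently $\lambda=1$), and to arbitrary $\lambda,\mu$; see Chapter 7 of \cite{Bre10}. Following Micallef and Moore \cite{MM88}, a manifold has positive isotropic curvature (PIC) if its curvature tensor lies in the interior of $C_{PIC}$ at every point.

\subsection{The Hamilton ODE}

Under the Ricci flow the curvature satisfies $D_tR=\Delta R+Q(R)$, where $Q(R)=R^2+R^\#$ and
\[
(R^2)_{ijkl}=\sum_{p,q}R_{ijpq}R_{klpq},\qquad
(R^\#)_{ijkl}=2\sum_{p,q}(R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}).
\]
Hamilton's maximum principle \cite{Ham86} turns closed, convex, $O(n)$-invariant sets preserved by the ODE $\dot R=Q(R)$ into estimates for the flow. A dot always denotes the derivative along this ODE. We abbreviate $\Ric=\Ric(R)$ and $s=\scal(R)$. Then
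\[
\dot{\Ric}=2R*\Ric,\qquad \dot s=2|\Ric|^2,\qquad\text{where }(R*H)_{ik}=\sum_{p,q}R_{ipkq}H_{pq}.
\]
The Kulkarni--Nomizu product is $(A\wedge B)_{ijkl}=A_{ik}B_{jl}-A_{il}B_{jk}-A_{jk}B_{il}+A_{jl}B_{ik}$, and $I=\frac12\id\wedge\id$ is the curvature tensor of the unit sphere.

\subsection{Pinching cones and earlier results}

B\"ohm and Wilking \cite{BW08} showed how to obtain a pinching estimate from a family of convex cones on whose boundaries $Q$ points strictly inward. They built such cones with the linear maps
\[
l_{a,b}(R)=R+b\,\Ric\wedge\id+\tfrac1n(a-b)\,s\,\id\wedge\id .
\]
The three cones above are preserved by the ODE \cite{BS09,Ngu10,Wil13}, and compact manifolds with curvature in the interior of $C_{PIC2}$, or of $C_{PIC1}$, flow to space forms \cite{BS09,Bre08}. Under the PIC condition necks can form, and surgery is needed. Dimension four was treated in \cite{Ham97,CZ06,CTZ12}.

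Brendle \cite{Bre19} constructed the flow with surgery for $n\geq12$. His pinching estimate comes from two families of cones that are joined together. Chen \cite{Che24} sharpened the first family and reached $n=9,10,11$, using several auxiliary functions of the parameter and numerical checks in each dimension. Cho \cite{Cho26} treated $n=8$. Brendle and Tsiamis \cite{BT26} refined both families, with parameters found by a computer search, and obtained all $n\geq5$. Chow and Wang \cite{CW26} gave a minimal surface proof of the classification for $n=5,6$.

\subsection{Main result}

We give a new proof of the main theorem of \cite{Che24}.

\begin{theorem}\label{thm:main}
Let $M$ be a compact PIC manifold of dimension $n\geq9$ which contains no nontrivial incompressible $(n-1)$-dimensional space form. Then $M$ is diffeomorphic to a connected sum of finitely many quotients of $S^n$ and $S^{n-1}\times\mathbb R$ by standard isometries.
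\end{theorem}

What has to be proved is the following pinching estimate. By an \emph{invariant family} we mean a continuous family $\{\mathcal F_t\}_{0\leq t\leq t_*}$ of closed, convex, $O(n)$-invariant sets of algebraic curvature tensors which is preserved by the Hamilton ODE. With the surgery caps in mind, we also require that $\lambda R\in\mathcal F_t$ for all $t$, all $R$ near $I$ and all large $\lambda$.

\begin{theorem}\label{thm:pinch}
Let $n\geq9$, let $\mathcal K$ be a compact subset of the interior of $C_{PIC}$, and let $t_*>0$. There are constants $\theta_0,N_0>0$, an increasing concave function $f>0$ with $f(s)/s\to0$ as $s\to\infty$, and an invariant family $\{\mathcal F_t\}$ with $\mathcal K\subset\mathcal F_0$, such that every $R\in\mathcal F_t$ satisfies
\begin{gather}
R-\theta_0\,s\,\id\wedge\id\in C_{PIC},\qquad \Ric_{11}+\Ric_{22}\geq\theta_0s-N_0\ \text{ for all orthonormal }e_1,e_2,\label{eq:rough}\\
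R+f(s)\,\id\wedge\id\in C_{PIC2}.\label{eq:fine}
\end{gather}
\end{theorem}

We take two results from \cite{Bre19}. Both are used in the same way in \cite{Che24,Cho26,BT26}.

\begin{theorem}[\cite{Bre19}, Theorem 2.1]\label{thm:rough}
Let $n\geq5$, and let $\mathcal K,t_*$ be as above. There is an invariant family of sets $\mathcal G_t\subset C_{PIC}$ with $\mathcal K\subset\mathcal G_0$ on which \eqref{eq:rough} holds for some $\theta_0,N_0>0$.
\end{theorem}

The requirement on large multiples of tensors near $I$ is read off from the explicit description of these sets in Definition 2.2 of \cite{Bre19}.

\begin{theorem}[\cite{Bre19}, Section 6 onward]\label{thm:surgery}
If the conclusion of Theorem \ref{thm:pinch} holds in a dimension $n\geq5$, then so does the conclusion of Theorem \ref{thm:main}.
\end{theorem}

This is Brendle's theory of ancient solutions and surgery. It is written for $n\geq12$, but that hypothesis serves only to supply the pinching estimate; see Section 1.5 of \cite{Che24}, and \cite{BT26}.

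Our task is thus to pass from \eqref{eq:rough} to \eqref{eq:fine}, which is the step where the dimension matters. We keep Brendle's plan of two families of cones, together with his auxiliary tensor. The proof becomes short for four reasons.
\begin{enumerate}
\item For one particular curve of B\"ohm--Wilking maps, the conjugated ODE is
\[
\dot S=Q(S)+(R-S)^2+b(2-nb)\,G\wedge G,\qquad G=\Ric-bs\,\id .
\]
The rational functions of the parameter in the general formula disappear.
\item The earlier proofs bound $\Ric_{22}-\Ric_{11}$ by a square root. We use one linear inequality instead, and preserve it by completing squares.
\item The second family is built from the Ricci tensor of $R$ itself. Its one unfavorable term is cancelled by the derivative with respect to the parameter. As a result the first family is needed only up to $b\approx2/n^2$, where rough estimates suffice.
\item We test all inequalities on the limiting directions of one minimal invariant family. The cones then need not fit together, and the passage from PIC1 to PIC2 takes a few lines.
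\end{enumerate}
We use no lemma from \cite{Che24,Cho26,BT26}, nor any from Sections 3--5 of \cite{Bre19}. The argument does not reach the dimensions $5\leq n\leq8$ covered by \cite{BT26}.

Section 2 contains the evolution equations. Section 3 treats the first family. Section 4 treats the second family and proves Theorem \ref{thm:pinch}. From now on $n\geq9$.

\section{Formulas for a special B\"ohm--Wilking map}

For $0\leq b\leq\frac1{4n}$ put
\[
m=n-2,\qquad r=1-mb\geq\tfrac34,\qquad \alpha=\sqrt{b(2-nb)} .
\]
To an algebraic curvature tensor $R$ we associate
\[
G=\Ric-bs\,\id,\qquad A=b\,\Ric-\tfrac12b^2s\,\id,\qquad P=A\wedge\id,\qquad S=S_b(R)=R-P .
\]
For an orthonormal pair $z,w$ this means
\begin{equation}\label{eq:S}
S[z,w]=R[z,w]-b\big(\Ric(z,\bar z)+\Ric(w,\bar w)\big)+b^2s .
\end{equation}
For any symmetric bilinear form $H$, the definitions give
\begin{equation}\label{eq:PH}
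P*H=(\tr H)A+\langle A,H\rangle\id-AH-HA .
\end{equation}
In particular $\Ric(P)=mA+(\tr A)\id$, and we find
\begin{equation}\label{eq:traces}
\Ric(S)=rG+b^2s\,\id,\qquad \tr G=(1-nb)s,\qquad |\Ric|^2=|G|^2+\alpha^2s^2 .
\end{equation}

The map $S_b$ is the inverse of a B\"ohm--Wilking map, so the next lemma is a rearranged special case of their formula \cite{BW08}. We derive it directly.

\begin{lemma}\label{lem:evol}
Along the Hamilton ODE,
\begin{align}
\dot S&=Q(S)+P^2+\alpha^2\,G\wedge G,\label{eq:Sdot}\\
\tfrac12\dot G&=S*G+(\alpha^2-b^2)\,s\,G-2b\,G^2.\label{eq:Gdot}
\end{align}
\end{lemma}

\begin{proof}
We start from the identity (cf.\ \cite{Bre18})
\begin{equation}\label{eq:polar}
Q(R-P)=Q(R)-2\,\Ric\wedge A-2(R*A)\wedge\id+Q(P),
\end{equation}
which holds for every $R$ and every symmetric $A$. To check it, diagonalize $A$, with eigenvalues $a_i$. Then
\[
\sum_{p,q}R_{ipkq}P_{jplq}=\delta_{jl}\big(a_j\Ric_{ik}+(R*A)_{ik}\big)-(a_j+a_l)R_{ilkj}.
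\]
In $(R-P)^\#$, the terms with a Kronecker symbol give the two middle terms of \eqref{eq:polar}. By the Bianchi identity the other mixed terms add up to $2(a_i+a_j+a_k+a_l)R_{ijkl}$, which cancels the mixed term of $(R-P)^2$.

Taking $R=P$ in \eqref{eq:polar} and using \eqref{eq:PH}, we get
\[
Q(P)=m\,A\wedge A+\big(2(\tr A)A-2A^2+|A|^2\id\big)\wedge\id .
\]
Moreover $P^2=2A\wedge A+2A^2\wedge\id$ and $\dot A=2R*A+b^2(s\,\Ric-|\Ric|^2\id)$. Hence
\[
\dot S-Q(S)-P^2=2\,\Ric\wedge A-n\,A\wedge A-\big(2(\tr A)A+b^2s\,\Ric+(|A|^2-b^2|\Ric|^2)\id\big)\wedge\id .
\]
Here $2\tr A=\alpha^2s$ and $|A|^2-b^2|\Ric|^2=(\frac n4b^4-b^3)s^2$. On the right hand side the coefficients of $\Ric\wedge\Ric$, $s\,\Ric\wedge\id$ and $s^2\,\id\wedge\id$ are therefore $\alpha^2$, $-2b\alpha^2$ and $b^2\alpha^2$. This is \eqref{eq:Sdot}.

Finally, $\frac12\dot G=S*G+P*G+bs\,\Ric-b|\Ric|^2\id$. Inserting $A=bG+\frac12b^2s\,\id$, \eqref{eq:PH} and \eqref{eq:traces} gives \eqref{eq:Gdot}.
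\end{proof}

\section{The first family of pinching cones}

\subsection{Definition of the cones}

Put
\[
\eta=2b^2(1+b),\qquad \theta=b-\eta .
\]
On $[0,\frac1{4n}]$ the function $\theta$ is increasing and $\eta\leq b/10$. Since $\frac9{40n}>\frac2{n^2}$, there is a unique $b_{max}<\frac1{4n}$ with $\theta(b_{max})=2/n^2$.

\begin{definition}\label{def:cone}
For $0\leq b\leq b_{max}$, let $C(b)$ be the set of algebraic curvature tensors $R$ for which there is a symmetric bilinear form $T$ on $\Lambda^2\mathbb R^n$ such that, with $S=S_b(R)$,
\begin{enumerate}
\item[(i)] $T\geq0$;
\item[(ii)] $(S-T)[z,w]\geq0$ for all orthonormal isotropic pairs $z,w$;
\item[(iii)] $\Ric_{11}+\Ric_{22}-2\theta s\geq0$ in every orthonormal basis;
\item[(iv)] $\sum_{p\geq3}(T_{1p1p}+T_{2p2p})-2b(\Ric_{22}-\Ric_{11})+4b^2s\geq0$ in every orthonormal basis.
\end{enumerate}
The form $T$ need not satisfy the Bianchi identity. We call $(R,T)$ \emph{strict} if all these inequalities are strict.
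\end{definition}

This is modeled on Definition 3.1 of \cite{Bre19} and its variant in \cite{Che24}, with (iv) in place of their square root condition. Each $C(b)$ is a convex, $O(n)$-invariant cone. The pair $(I,\frac14I)$ is strict for every $b$, because $S_b(I)\geq\frac12I$. By adding small multiples of this pair, we see that $R$ is an interior point of $C(b)$ exactly when it belongs to a strict pair.

\begin{theorem}\label{thm:first}
Let $0<b\leq b_{max}$ and $R\in C(b)$ with $s=1$. Then $R+hQ(R)$ lies in the interior of $C(b)$ for all small $h>0$.
\end{theorem}

\subsection{Preparatory lemmas}

The two lemmas below are known (cf.\ \cite{Bre19} and \cite{Wil13}). We include their short proofs.

\begin{lemma}\label{lem:pic}
Let $U$ be a symmetric bilinear form on $\Lambda^2\mathbb R^n$ which is nonnegative on isotropic pairs. In an orthonormal basis put $u_p=\frac12(U_{1p1p}+U_{2p2p})$ for $p\geq3$. Then:
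\begin{enumerate}
\item[(a)] $u_p+u_q\geq0$ for $p\neq q$; $\scal(U)\geq0$; and $2\Ric(U)_{kk}\leq\scal(U)$ for all $k$.
\item[(b)] $(n^2-7n+14)\sum_{p\geq3}u_p\leq\frac12(n-1)(n-4)\big(\Ric(U)_{11}+\Ric(U)_{22}\big)+\scal(U)$.
\item[(c)] If $U\in C_{PIC}$, then $|U|\leq c(n)\,\scal(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the values of $U$ on the two pairs $e_i+\sqrt{-1}\,e_j$, $e_k\pm\sqrt{-1}\,e_l$ gives
\[
U_{ikik}+U_{ilil}+U_{jkjk}+U_{jljl}\geq0
\]
for distinct $i,j,k,l$. This contains the first claim of (a). The other two follow by summing over all indices, or over all indices but one.

Put $\tau=\sum u_p$. Summing $U_{1212}+U_{1p1p}+U_{2q2q}+U_{pqpq}\geq0$ over distinct $p,q\geq3$ gives
\[
(n-1)(n-4)U_{1212}+2(n-5)\tau+\scal(U)\geq0 .
\]
Since $U_{1212}=\frac12(\Ric(U)_{11}+\Ric(U)_{22})-\tau$, this is (b).

If $\scal(U)=0$, then $\Ric(U)=0$ by (a), and $\tau=0$ by (a) and (b). So all sectional curvatures vanish. Thus $\scal$ is positive on $C_{PIC}\setminus\{0\}$, and (c) follows by compactness.
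\end{proof}

\begin{lemma}[Wilking's argument]\label{lem:wilking}
Let $S\geq U$ be symmetric bilinear forms on $\Lambda^2\mathbb R^n=\mathfrak{so}(n)$, in any dimension. Suppose that $\varphi\in\mathfrak{so}(n,\mathbb C)$ minimizes $U(\psi,\bar\psi)$ among all $\psi$ in its $SO(n,\mathbb C)$-orbit. Then $S^\#(\varphi,\bar\varphi)\geq0$.
\end{lemma}

\begin{proof}
Let $L=\mathrm{ad}_\varphi$, so that $L^*=-\mathrm{ad}_{\bar\varphi}$. The Lie algebra description of $\#$ shows that $S^\#(\varphi,\bar\varphi)$ is a positive multiple of $\tr(L^*SLS)$; see \cite{Wil13}. For $X\in\mathfrak{so}(n,\mathbb C)$, evaluate $U(\psi,\bar\psi)$ on the holomorphic curve $\psi=\mathrm{Ad}_{\exp(\zeta X)}\varphi$ and take the Laplacian in $\zeta$ at $0$. This gives $U(LX,\overline{LX})\geq0$. Hence $S\geq0$ on the image of $L$ and, by conjugation, on the image of $L^*$. So $L^*SL$ is a nonnegative operator on whose image $S$ is nonnegative, and $\tr(L^*SLS)\geq0$.
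\end{proof}

We shall also use the following consequence of compactness.
\begin{itemize}
\item[$(*)$] Suppose that all members of a compact set of linear functionals are nonnegative at a point $v$, and that those which vanish at $v$ are positive at $v'$. Then all are positive at $v+hv'$ for small $h>0$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:first}}

Fix $0<b\leq b_{max}$ and a pair $(R,T)$ satisfying (i)--(iv) with $s=1$. By (i) and (ii), $S\in C_{PIC}$. A unit vector with $g(z,z)=0$ has the form $z=(e_1+ie_2)/\sqrt2$, so (iii) says that $G(z,\bar z)\geq-\eta$ for all such $z$.

\begin{proposition}\label{prop:D}
The tensor $P^2+\alpha^2G\wedge G$ is positive on orthonormal isotropic pairs.
\end{proposition}

\begin{proof}
After a unitary change of basis in the plane of $z,w$, we may assume $G(z,\bar w)=0$ and $x:=G(z,\bar z)\leq y:=G(w,\bar w)$. We have $x\geq-\eta$ and $P[z,w]=b(x+y+b)$. Since $P^2[z,w]\geq2P[z,w]^2$,
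\[
\tfrac12(P^2+\alpha^2G\wedge G)[z,w]\geq b^2(x+y+b)^2+\alpha^2xy .
\]
If $xy\geq0$, this is positive because $x+y+b\geq b-2\eta>0$. If $x<0<y$, then $(x+y+b)^2\geq4(x+b)y\geq4\theta y$, and the right hand side is at least
\[
(4b^2\theta-\alpha^2\eta)\,y=2b^4\big(n-6+(n-4)b\big)\,y>0 .\qedhere
\]
\end{proof}

Choose $\varepsilon>0$ so that $P^2+\alpha^2G\wedge G-\varepsilon I$ is still positive on these pairs. As in \cite{Bre19}, we let $T$ move with velocity
\[
\dot T=S^2+\varepsilon I .
\]
By $(*)$, it suffices to show that each expression in (i)--(iv) has positive derivative wherever it vanishes. For (i) this is clear. For (ii), equation \eqref{eq:Sdot} gives
\[
\dot S-\dot T=S^\#+(P^2+\alpha^2G\wedge G-\varepsilon I),
\]
and Lemma \ref{lem:wilking} applies with $U=S-T$. The next two propositions deal with (iii) and (iv).

\begin{proposition}\label{prop:iii}
If $\Ric_{11}+\Ric_{22}-2\theta s$ vanishes in some orthonormal basis, then its derivative is positive.
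\end{proposition}

\begin{proof}
The plane of $e_1,e_2$ minimizes the trace of $\Ric$. So we may assume that $E=\Ric-\theta\,\id$ is diagonal, with entries $-\delta\leq\delta\leq\nu_3\leq\dots\leq\nu_n$. Put $\ell=\sum_{p\geq3}\nu_p=1-n\theta$. Then
\[
|\Ric|^2=|E|^2+\theta(1+\ell),\qquad \tfrac12(P_{1p1p}+P_{2p2p})=b(\nu_p+2\theta-b).
\]
One quarter of the derivative is therefore
\begin{align}
&\theta^2+\tfrac12\sum_{p\geq3}(R_{1p1p}+R_{2p2p})\nu_p-\theta|\Ric|^2\notag\\
&\qquad=\tfrac12\sum_{p\geq3}(S_{1p1p}+S_{2p2p})\nu_p-2b\delta^2+\eta|E|^2-\eta^2\ell .\label{eq:iii}
\end{align}

Write $S=U+T$ and define $u_p$ as in Lemma \ref{lem:pic}. We have $\Ric(S)=rE-(r\eta-b^2)\id$ with $r\eta\geq b^2$, so Lemma \ref{lem:pic}(a) for $S$ gives $2\nu_p\leq\ell$. It follows that $\sum u_p\nu_p\geq0$. Indeed, if some $u_k$ is negative, then $u_p\geq|u_k|$ for $p\neq k$, and the sum is at least $|u_k|(\ell-2\nu_k)$. By (i) and (iv), the contribution of $T$ to the sum in \eqref{eq:iii} is at least $\delta(2b\delta-2b^2)$. Hence \eqref{eq:iii} is at least
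\[
\eta|E|^2-2b^2\delta-\eta^2\ell .
\]

We have $\delta\leq\ell/m$, and $\ell\geq m/n$ because $\theta\leq2/n^2$. Thus
\[
|E|^2\geq2\delta^2+\frac{\ell^2}m=\frac nm\,\ell\delta+\Big(\frac\ell m-\delta\Big)(\ell-2\delta)\geq\delta,
\qquad |E|^2\geq\frac{\ell^2}m\geq\frac\ell n .
\]
So \eqref{eq:iii} is at least $(\eta-2b^2-n\eta^2)|E|^2=2b^3\big(1-2nb(1+b)^2\big)|E|^2>0$.
\end{proof}

\begin{proposition}\label{prop:iv}
Let $\Phi$ be the left hand side of (iv) in some orthonormal basis. If $\Phi=0$, then $\dot\Phi>0$.
\end{proposition}

\begin{proof}
Write $G_{11}=x-\delta$ and $G_{22}=x+\delta$. Then $x\geq-\eta$ by (iii), and $d:=\delta-b\geq0$ because $\Phi=0$ and $T\geq0$. Let $X$, $Y$, $G'$ be the $m\times m$ matrices with entries $S_{1p1q}$, $S_{2p2q}$, $G_{pq}$, where $p,q\geq3$. By \eqref{eq:Gdot} and \eqref{eq:traces}, with sums over $p\geq3$,
\begin{align*}
\tfrac12\dot\Phi\geq{}&|X|^2+|Y|^2+\sum(S_{121p}^2+S_{212p}^2)\\
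&+2b\langle X-Y,G'\rangle+4b\delta S_{1212}+4b\sum(S_{121p}G_{2p}-S_{212p}G_{1p})\\
&-4b(\alpha^2-b^2)\delta+16b^2x\delta-4b^2\sum(G_{1p}^2-G_{2p}^2)\\
&+4b^2\Big(\alpha^2+2x^2+2\delta^2+|G'|^2+2\sum(G_{1p}^2+G_{2p}^2)\Big).
\end{align*}
The first line comes from $\dot T$, the next two from $\dot G$, and the last from $\dot s$. The terms under the summation signs add up to
\[
\sum\big((S_{121p}+2bG_{2p})^2+(S_{212p}-2bG_{1p})^2+8b^2G_{2p}^2\big)\geq0 .
\]
We discard these and the square $8b^2(x+\delta)^2$. What remains is
\[
\tfrac12\dot\Phi\geq|X+bG'|^2+|Y-bG'|^2+2b^2|G'|^2+4b\delta(S_{1212}+b^2)-4b\alpha^2d .
\]

Put $\tau=rx+b^2-S_{1212}$ and $\rho=x+b>0$. By \eqref{eq:traces}, $\tr X=\tau-r\delta$, $\tr Y=\tau+r\delta$ and $\tr G'=r-2\rho$. Estimating each norm by the trace, we obtain
\[
\tfrac m4\dot\Phi\geq\tau^2+(rd+2b\rho)^2+b^2(r-2\rho)^2+2mb\delta(rx+2b^2-\tau)-2mb\alpha^2d .
\]
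Let $k=mb=1-r$. Then $\tau^2-2k\delta\tau\geq-k^2(d+b)^2$ and $m\alpha^2\leq k(2-k)$. Also $rx+2b^2\geq2b^2-r\eta\geq0$ and $2mb\delta\geq4b^2$, so
\[
b^2(r-2\rho)^2+2mb\delta(rx+2b^2)\geq b^2r^2-4b^2r\rho+4b^2rx\geq b^2r^2-4b^3 .
\]
Altogether,
\begin{align*}
\tfrac m4\dot\Phi&\geq r^2(d^2+b^2)-k^2(d+b)^2-2k(2-k)bd-4b^3\\
&=(1-4k)(d^2+b^2)+2k(d-b)^2-4b^3\ \geq\ \big(1-4(n-1)b\big)b^2>0 .\qedhere
\end{align*}
\end{proof}

Thus $(R+hQ(R),T+h\dot T)$ is strict for small $h>0$, and Theorem \ref{thm:first} is proved.

\section{Proof of Theorem \ref{thm:pinch}}

Let $\mathcal V$ be the compact set of orthonormal pairs $z,w$ with $g(z,z)=g(z,w)=0$. After multiplying $w$ by a phase, such a pair has the form $z=(e_1+ie_2)/\sqrt2$, $w=(e_3+i\lambda e_4)/\sqrt{1+\lambda^2}$ with $\lambda\in[0,1]$; in particular $g(w,w)\geq0$. We put
\[
\kappa=|g(w,w)|,\qquad \rho=\Ric(z,\bar z),\qquad \sigma=\Ric(w,\bar w).
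\]
For $0<b\leq\tilde b_{max}:=2/n^2$, the second family of cones is given by the inequalities $Z_b\geq0$ on $\mathcal V$, where
\begin{equation}\label{eq:Z}
Z_b=S_b(R)[z,w]+\alpha\kappa\rho=R[z,w]-b(\rho+\sigma)+b^2s+\alpha\kappa\rho .
\end{equation}
Definition 4.1 of \cite{Bre19} has $\Ric(S)$ in the last term. By \eqref{eq:traces}, using $\Ric(R)$ amounts to rescaling this term and adding a multiple of the scalar curvature. A correction of that kind was introduced in \cite{BT26}.

\subsection{Lemmas on the second family}

The first lemma lets the second family start. It uses the same consequences of PIC as Proposition 4.3 of \cite{Bre19}.

\begin{lemma}\label{lem:start}
Let $b=\tilde b_{max}$, $s=1$ and $S\in C_{PIC}$. Then $Z_b>0$ at every pair in $\mathcal V$ with $\kappa>0$ and $\rho>0$.
\end{lemma}

\begin{proof}
Define $u_p$ as in Lemma \ref{lem:pic}, with $U=S$, and let $\tau=\sum u_p$. For $p\geq5$ the pairs $z$, $w\pm i\sqrt\kappa\,e_p$ are isotropic, so $S[z,w]+\kappa u_p\geq0$. Since $u_3+u_4\geq0$, summation gives $S[z,w]\geq-\kappa\tau/(n-4)$.

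By Lemma \ref{lem:pic}(b) and \eqref{eq:traces},
\[
(n^2-7n+14)\,\tau\leq(n-1)(n-4)\,r\rho+r(1-m^2b)+m^2b^2\leq(n-1)(n-4)\,r\rho .
\]
In the last step we used $m^2b\geq\frac65$, $r\geq\frac34$ and $mb\leq\frac14$. It remains to observe that
\[
\frac{(n-1)\,r}{n^2-7n+14}<\frac{15}{8n}<\frac2n\sqrt{1-\frac1n}=\alpha .
\]
As $r=(n^2-2n+4)/n^2$, the first inequality is equivalent to $n(n-9)(7n-18)+32>0$. The second follows from $(\frac{15}{16})^2<\frac89$.
\end{proof}

The next lemma is Lemma A.8 of \cite{Bre19}. We need its right hand side, and not only the sign.

\begin{lemma}\label{lem:lift}
Let $S$ be an algebraic curvature tensor and $H$ a symmetric bilinear form with $S[z,w]+\kappa H(z,\bar z)\geq0$ on $\mathcal V$. At a pair where equality holds and $\kappa>0$,
\[
\tfrac12\big(Q(S)+H\wedge H\big)[z,w]+\kappa\,(S*H)(z,\bar z)\geq H(z,\bar z)^2 .
\]
\end{lemma}

\begin{proof}
By scaling and by adding multiples of $z$ to $w$, we have
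\begin{equation}\label{eq:hom}
S[z,w]+|g(w,w)|\,H(z,\bar z)\geq0\qquad\text{whenever }g(z,z)=g(z,w)=0 .
\end{equation}
Extend $S$ to a curvature tensor $\hat S$ on $\mathbb R^n\oplus\mathbb Re_0$ by $\hat S_{0i0j}=H_{ij}$ and $\hat S_{0ijk}=0$. Every isotropic plane in $\mathbb C^{n+1}$ has a basis $z$, $w+ce_0$ with $z,w$ as in \eqref{eq:hom} and $c^2=-g(w,w)$. So \eqref{eq:hom} says that $\hat S\in C_{PIC}$. The components of $\hat S^\#$ are
\[
\hat S^\#_{ijkl}=(S^\#+H\wedge H)_{ijkl},\qquad \hat S^\#_{0i0j}=2(S*H)_{ij},\qquad \hat S^\#_{0ijk}=0 .
\]
Now take the given pair, with $g(w,w)=\kappa$. Lemma \ref{lem:wilking}, applied to $\hat S$ at $z\wedge(w+i\sqrt\kappa\,e_0)$, gives
\[
(S^\#+H\wedge H)[z,w]+2\kappa\,(S*H)(z,\bar z)\geq0 .
\]
Differentiating \eqref{eq:hom} along $w+t\bar w$ at $t=0$ gives $\mathrm{Re}\,S(z,\bar w,\bar z,\bar w)=-H(z,\bar z)$. Since $z,\bar w$ are orthonormal, $S^2[z,w]\geq2|S(z,\bar w,\bar z,\bar w)|^2\geq2H(z,\bar z)^2$. Adding the two inequalities proves the lemma.
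\end{proof}

At a first contact, the derivative with respect to the parameter has a sign. This device appears in Lemma 2.5 of \cite{Bre19}. Here it removes $\sigma$ from the estimate.

\begin{proposition}\label{prop:second}
Let $0<b\leq\tilde b_{max}$, $s=1$ and $Z_b\geq0$ on $\mathcal V$. Suppose that at some pair
\[
Z_b=0,\qquad \partial_bZ_b\geq0,\qquad \kappa>0,\qquad \rho\geq b .
\]
Then $\dot Z_b>0$ at this pair.
\end{proposition}

\begin{proof}
We use \eqref{eq:Sdot}, the inequality $P^2\geq0$, and Lemma \ref{lem:lift} with $H=\alpha\,\Ric$. Since
\[
\tfrac12\dot{\Ric}=S*\Ric+P*\Ric,\qquad \tfrac12(G\wedge G-\Ric\wedge\Ric)[z,w]=b^2-b(\rho+\sigma),
\]
we obtain
\[
\tfrac12\dot Z_b\geq\alpha^2\big(\rho^2+b^2-b(\rho+\sigma)\big)+\alpha\kappa\,(P*\Ric)(z,\bar z).
\]
Next,
\[
|\Ric|^2-2\Ric^2(z,\bar z)\geq\sum_{p\geq3}(\Ric_{pp})^2\geq\frac{(1-2\rho)^2}m\geq b(1-4\rho),
\]
so \eqref{eq:PH} gives
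\[
(P*\Ric)(z,\bar z)=b\big((1+b)\rho-b+|\Ric|^2-2\Ric^2(z,\bar z)\big)\geq b(1-3b)\rho>b(1-nb)\rho .
\]
As $\alpha\,\partial_b\alpha=1-nb$, the hypothesis $\partial_bZ_b\geq0$ reads $\kappa(1-nb)\rho\geq\alpha(\rho+\sigma-2b)$. Therefore
\[
\tfrac12\dot Z_b>\alpha^2\big(\rho^2+b^2-b(\rho+\sigma)\big)+\alpha^2b(\rho+\sigma-2b)=\alpha^2(\rho^2-b^2)\geq0 .\qedhere
\]
\end{proof}

\subsection{The minimal invariant family}

We adapt the proof of Theorem 4.1 of \cite{BW08}. Let $\mathcal G_t$, $\theta_0$, $N_0$ be given by Theorem \ref{thm:rough}. Let $\mathcal P$ be the cone over a closed ball centered at $I$. We take the ball so small that, for all $b\in[0,b_{max}]$, every nonzero $R\in\mathcal P$ lies in the interior of $C(b)$ and has $S_b(R)$ positive definite. In particular $R$ itself is positive definite.

Call a closed, convex, $O(n)$-invariant set $F\supset\mathcal K\cup\mathcal P$ \emph{admissible} if the family $\mathcal G_t\cap F$ is preserved by the Hamilton ODE. The whole space is admissible, and so is any intersection of admissible sets. Let $F$ be the smallest admissible set, and define
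\[
\mathcal F_t=\mathcal G_t\cap F .
\]
A large multiple of $I$ is interior to $F$ and to each $\mathcal G_t$, so these convex sets vary continuously. Hence $\{\mathcal F_t\}$ is an invariant family. It satisfies \eqref{eq:rough} and $\mathcal K\subset\mathcal F_0$.

Let $\Sigma$ be the set of limits of $R_j/\scal(R_j)$, where $R_j\in\bigcup_t\mathcal F_t$ and $\scal(R_j)\to\infty$. It is compact by Lemma \ref{lem:pic}(c). Every $R\in\Sigma$ satisfies
\begin{equation}\label{eq:Sigma}
s=1,\qquad R-2\theta_0I\in C_{PIC},\qquad \Ric_{11}+\Ric_{22}\geq\theta_0 .
\end{equation}

\begin{lemma}\label{lem:principle}
Let $D\supset\Sigma$ be a convex, $O(n)$-invariant cone whose interior contains $\mathcal P\setminus\{0\}$. Suppose that for each $R\in\Sigma$ there is $h>0$ such that $R+hQ(R)$ is interior to $D$. Then $\Sigma$ lies in the interior of $D$.
\end{lemma}

\begin{proof}
We may assume that $D$ is not the whole space. Then $u(R)=\inf\{c\in\mathbb R:R+cI\in D\}$ is finite, convex, positively homogeneous and $O(n)$-invariant. The interior of $D$ is $\{u<0\}$, and $u\leq0$ on $\Sigma$.

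At a point of $\Sigma$ where $u=0$, some difference quotient $(u(R+hQ(R))-u(R))/h$ is negative. It stays negative nearby, and by convexity it bounds the right derivative $\dot u$ from above. So $\Sigma\cap\{u=0\}$ has a bounded open neighborhood $\mathcal O$ on which $\dot u$ is less than a negative constant. For small $\varepsilon>0$, the function $v=u+\varepsilon\,\scal$ then satisfies
\[
\dot v<0\ \text{ on }\mathcal O,\qquad v<0\ \text{ on }\Sigma\setminus\mathcal O,\qquad v\leq0\ \text{ on }\mathcal P .
\]

If $N$ is large, every $R\in\bigcup_t\mathcal F_t$ with $v(R)\geq N$ has $R/s\in\mathcal O$. Otherwise a limit would be a point of $\Sigma\setminus\mathcal O$ with $v\geq0$. By homogeneity, $\dot v<0$ at all such $R$. Increasing $N$ so that $v\leq N$ on $\mathcal K$, we find that $F\cap\{v\leq N\}$ is admissible. By minimality, $v\leq N$ on $F$. Hence $v\leq0$ on $\Sigma$, which means $u\leq-\varepsilon$ there.
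\end{proof}

\subsection{Conclusion of the proof}

\noindent\textit{Step 1: $\Sigma$ lies in the interior of $C(b)$ for all $b\in[0,b_{max}]$.}
Let $J$ be the set of $b\in[0,b_{max}]$ with $\Sigma\subset C(b)$. In Definition \ref{def:cone} we have $T\geq0$, and $\scal(T)\leq\scal(S)$ by Lemma \ref{lem:pic}(a). So the forms $T$ are bounded, and $J$ is closed.

By \eqref{eq:Sigma}, the pair $(R,\theta_0I)$ is strict for $b=0$ and $R\in\Sigma$. Thus $\Sigma$ is interior to $C(0)$. If $b\in J$ is positive, then $\Sigma$ is interior to $C(b)$ by Theorem \ref{thm:first} and Lemma \ref{lem:principle}. A strict pair remains strict under small changes of $R$ and $b$, and $\Sigma$ is compact, so $J$ is also open. This proves the claim. In particular, on $\Sigma\times\mathcal V$ we have
\begin{equation}\label{eq:step1}
\rho\geq\theta(b_{max})=\tilde b_{max},\qquad\text{and}\qquad Z_b>0\ \text{ if }\kappa=0\text{ and }0<b\leq\tilde b_{max}.
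\end{equation}

\medskip
\noindent\textit{Step 2: $\Sigma\subset C_{PIC1}$.}
We claim that $Z_b>0$ on $\Sigma\times\mathcal V$ for all $b\in(0,\tilde b_{max}]$. For $b=\tilde b_{max}$ this follows from Lemma \ref{lem:start} and \eqref{eq:step1}. If the claim is false, let $b$ be the largest parameter for which it fails. Then $Z_b$ has minimum $0$ on $\Sigma\times\mathcal V$, and $\partial_bZ_b\geq0$ at each zero. By \eqref{eq:step1} and Proposition \ref{prop:second}, $\dot Z_b>0$ at each zero.

In view of $(*)$, Lemma \ref{lem:principle} applies to $D=\{R:Z_b\geq0\text{ on }\mathcal V\}$. So $\Sigma$ is interior to $D$, and $Z_b>0$ on $\Sigma\times\mathcal V$, a contradiction. Letting $b\to0$ in \eqref{eq:Z} now gives $\Sigma\subset C_{PIC1}$.

\medskip
\noindent\textit{Step 3: $\Sigma\subset C_{PIC2}$.}
We use the sets between $C_{PIC1}$ and $C_{PIC2}$ introduced in \cite{Bre08}; see also \cite{Wil13} and Lemma 4.2 of \cite{BCW19}. Let
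\[
\gamma(z,w)=|g(z,z)g(w,w)-g(z,w)^2| .
\]
This is constant on $SO(n,\mathbb C)$-orbits, and equals $(1-\lambda^2)(1-\mu^2)$ in the notation of \eqref{eq:frame}. If $R\in C_{PIC1}$ and $R_{1414}\leq R_{2323}$, then
\[
R_{\lambda,\mu}=R_{1,\lambda\mu}+(1-\lambda^2)(\mu^2R_{2323}-R_{1414})\geq-\gamma\,R_{2323}.
\]
The case $R_{1414}\geq R_{2323}$ is symmetric. Hence there is a least $\beta\geq0$ such that $R[z,w]+\beta\gamma\geq0$ for all $R\in\Sigma$ and all $z,w$.

Suppose $\beta>0$, and let $0<\beta'<\beta$. Let $-\varepsilon<0$ be the minimum of $R[z,w]+\beta'\gamma$ over $R\in\Sigma$ and orthonormal $z,w$. The linear functionals
\[
W=R[z,w]+(\beta'\gamma+\varepsilon)s
\]
are nonnegative on $\Sigma$, and at each zero we have $0<\varepsilon\leq(\beta-\beta')\gamma\leq\beta$. At such a zero, $z\wedge w$ minimizes $R+\varepsilon I$ on its orbit, so $Q(R+\varepsilon I)[z,w]\geq0$ by Lemma \ref{lem:wilking}. Thus $Q(R)[z,w]\geq-c\,\varepsilon$, with $c$ depending only on $\Sigma$. Since $\dot s\geq2/n$,
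\[
\dot W\geq\Big(\frac{2\beta'}n-c(\beta-\beta')\Big)\gamma>0
\]
at each zero, provided $\beta'$ is close to $\beta$. As in Step 2, $(*)$ and Lemma \ref{lem:principle} show that $W$ has no zeros on $\Sigma$, contrary to the choice of $\varepsilon$. So $\beta=0$.

\medskip
\noindent\textit{Step 4: The function $f$.}
By Step 3 and Lemma \ref{lem:pic}(c), for each $\varepsilon>0$ there is $N_\varepsilon\geq0$ such that $R+(\varepsilon s+N_\varepsilon)\,\id\wedge\id\in C_{PIC2}$ for all $R\in\bigcup_t\mathcal F_t$. The function
\[
f(s)=\sqrt{1+s}+\inf_{\varepsilon>0}(\varepsilon s+N_\varepsilon),\qquad s\geq0,
\]
is positive, increasing and concave, and $f(s)/s\to0$ as $s\to\infty$. With this $f$, condition \eqref{eq:fine} holds on every $\mathcal F_t$. This proves Theorem \ref{thm:pinch}, and Theorem \ref{thm:main} follows by Theorem \ref{thm:surgery}. \hfill$\square$

\end{document}
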